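\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title[Rigidity in the multiple membranes problem]{Rigidity of One-Dimensional Cones in the Multiple Membranes Problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the multiple membranes problem for any number of membranes in any dimension. We prove that the cones built from one-dimensional pieces are isolated from all other homogeneous solutions. A connected one-dimensional blow-up is attained either with a cubic error or at exactly the rate $1/|\log r|$. For each such cone we decide whether the slow rate occurs, and whether the cone is the blow-down of an entire solution that is not one-dimensional. The main tool is a partial convexity of a cubic energy on the tilts of the free boundaries.
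\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Consider $N\ge2$ elastic membranes stacked over a domain $\Omega\subset\R^d$, $d\ge 2$. Given weights $\omega_j>0$ and forces $f_j$, a \emph{solution} is a local minimiser $u=(u_1,\dots,u_N)$ of
$$\int_\Omega\sum_j\omega_j\Big(\frac12|\nabla u_j|^2+f_ju_j\Big)\qquad\text{subject to }u_1\ge u_2\ge\dots\ge u_N.$$
Its free boundaries are $\Gamma_k=\Omega\cap\partial\{u_k>u_{k+1}\}$. Throughout, the forces are constants with
$$f_1>f_2>\dots>f_N,$$
and we subtract averages so that $\sum\omega_jf_j=0$ and $\sum\omega_ju_j=0$. Constants depending only on $d,N,\omega,f$ are called \emph{universal}. A \emph{cone} is a solution in $\R^d$ that is homogeneous of degree $2$. Subsequential limits of $u_r(x)=r^{-2}u(rx)$ as $r\to0$ and as $r\to\infty$ are called \emph{blow-ups} and \emph{blow-downs}.

For $N=2$ this is the obstacle problem for $u_1-u_2$, see \cite{C,Sil}. For general $N$, existence and $C^{1,\alpha}$ regularity go back to Chipot and Vergara-Caffarelli \cite{CV}. Savin and Yu \cite{SY1} proved that solutions are $C^{1,1}$ and that blow-ups are cones, and they classified the cones in the plane.

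To describe their list, let $\sigma\in\{+,-\}^{N-1}$. There is exactly one cone $p^\sigma$ on the real line with
$$\{p^\sigma_k>p^\sigma_{k+1}\}=\{t:\sigma_kt>0\}\qquad\text{for all }k.$$
These $2^{N-1}$ cones are the \emph{connected one-dimensional cones}. We call $\sigma$ \emph{constant} if $\sigma_{k+1}=\sigma_k$ for all $k$, and \emph{alternating} if $\sigma_{k+1}=-\sigma_k$ for all $k$.

\begin{defi}\label{standard}
A cone $u$ is \emph{standard} if $\{1,\dots,N\}$ splits into blocks $I$ of consecutive indices such that
$$u_j(x)=R_I(x)+p^I_j(x\cdot e_I)\qquad\text{for }j\in I.$$
Here $e_I$ is a unit vector, $R_I$ is a quadratic form whose Laplacian is the weighted average $f_I$ of the forces in $I$, and $p^I$ is a connected one-dimensional cone for the membranes in $I$ with forces $f_j-f_I$. If $I$ has one element, $p^I=0$.
\end{defi}

By \cite{SY1,SY3}, every planar cone with $0\in\bigcap_k\Gamma_k$ is standard. The proof compares lengths of arcs on the circle, and those papers leave the case $d\ge3$ open.

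Two later works study solutions near these cones. For $N=3$, Savin and Yu \cite{SY2} obtained the optimal $C^{1,\log}$ regularity of the free boundaries when $\sigma$ is constant, and a covering by $C^{1,\alpha}$ hypersurfaces of the points where $\sigma$ is alternating. For $d=2$ and all $N$, they proved in \cite{SY3} that blow-ups are unique, with an error $O(|x|^2/|\log|x||)$. The first argument uses a comparison principle for three membranes. The second relies on the planar classification.

Our main result is the local form of the classification, for all $N$ and $d$ and for arbitrary weights and ordered forces.

\begin{thm}\label{T1}
There is a universal $\eps_0>0$ such that any cone within distance $\eps_0$ of a standard cone in $L^\infty(B_1)$ is itself standard, with the same blocks and the same profiles $p^I$.
\end{thm}

In particular, at a given point either all blow-ups are standard or none is. We do not prove that every cone is standard. What Theorem \ref{T1} shows is that no other cone can be obtained by perturbing the known ones.

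This cannot be read off from the linearised problem. At $p^\sigma(x_d)$ each of the $N-1$ free boundaries can be tilted separately, which gives $(N-2)(d-1)$ homogeneous Jacobi fields besides rotations. We show that every one of them is obstructed at second order. The same obstruction governs solutions that are not homogeneous.

\begin{thm}\label{T2}
Let $u$ be a solution in $B_1$, and suppose that one blow-up at $0$ is a rotation of $p^\sigma(x_d)$. Then there are a unit vector $e$ and constants $c,C>0$, depending on $u$, such that one of the following holds for all small $r$:
\begin{enumerate}
\item[(i)] $\|u-p^\sigma(x\cdot e)\|_{L^\infty(B_r)}\le Cr^3$;
\item[(ii)] $c\,r^2/|\log r|\le\|u-p^\sigma(x\cdot e)\|_{L^\infty(B_r)}\le C\,r^2/|\log r|$.
\end{enumerate}
A solution satisfying \textup{(ii)} exists if and only if $\sigma$ is not alternating.
\end{thm}

\begin{cor}\label{Cor}
Let $\Sigma\subset\bigcap_k\Gamma_k$ be the set of points with a connected one-dimensional blow-up. Outside a set of Hausdorff dimension at most $d-2$, $\Sigma$ is covered by countably many $C^{1,1}$ hypersurfaces. The exceptional set contains no point at which $\sigma$ is alternating.
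\end{cor}

This parallels the description of the singular set in the obstacle problem by Figalli and Serra \cite{FS}. At infinity the two extreme sign patterns exchange roles.

\begin{thm}\label{T3}
If $\sigma$ is constant, every solution in $\R^d$ with $p^\sigma(x_d)$ as a blow-down depends only on $x_d$. If $\sigma$ is not constant, there is a solution in $\R^d$ with blow-down $p^\sigma(x_d)$ that is not a function of one variable.
\end{thm}

The obstruction is the gradient of an even, $3$-homogeneous function $E$ on $\R^{N-1}$. A Jacobi field corresponds to a linear map $L:\R^{d-1}\to\R^{N-1}$, and it is unobstructed exactly when $L$ is a critical point of
$$L\mapsto\int_{|x'|<1}E(Lx')\,dx'.$$
For $d=2$ these are the critical points of $E$ itself, which the planar classification controls. For $d\ge3$ this is not enough. Unless $\sigma$ is constant or alternating, $E$ changes sign, and contributions from different $x'$ might cancel.

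We rule this out by splitting the tilts into two classes. The function $E$ is \emph{convex} along tilts that only separate free boundaries of opposite orientation. It is \emph{negative} on tilts that only separate free boundaries of the same orientation. Together with Euler's identity, these facts give a \emph{linear} vector field along which $E$ strictly increases. A linear vector field survives the averaging in $x'$.

The one-dimensional solutions and their error function in Section 3 were introduced in \cite{SY3}; we give a different construction. The use of the first nonzero term of a reduced energy follows Adams and Simon \cite{AS}, and also Sz\'ekelyhidi \cite{Sz}. We use a three-sphere argument as in Simon \cite{Si}, and Wa\.zewski's shooting method \cite{Wa}.

Section 2 rewrites the problem in terms of partial sums. Section 3 contains the key inequality for $E$, and Section 4 describes solutions near a connected cone. Theorem \ref{T1} is proved in Section 5. Section 6 treats rates of convergence, and Section 7 constructs the examples in Theorems \ref{T2} and \ref{T3}.

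\section{Partial sums and basic properties of solutions}

Let $n=N-1$. For $1\le k\le n$ put
$$v_k=\sum_{j\le k}\omega_ju_j,\qquad F_k=\sum_{j\le k}\omega_jf_j.$$
For $y,z\in\R^n$, with the convention $y_0=y_N=0$, define
$$(Ay)_k=\frac{y_k-y_{k-1}}{\omega_k}-\frac{y_{k+1}-y_k}{\omega_{k+1}},\qquad \ip yz=y\cdot Az.$$
The matrix $A$ is symmetric and positive definite. \emph{Norms, projections and gradients in $\R^n$ always refer to $\ip\cdot\cdot$.} The energy becomes $\int\frac12|\nabla v|^2+\ip Fv$. The gaps $w_k=u_k-u_{k+1}$ are the components of $w=Av$, and $g=AF$ has components $g_k=f_k-f_{k+1}>0$. From now on we call $v$ the solution.

For $S\subset\{1,\dots,n\}$ with complement $Z$, let $P_S$ be the orthogonal projection onto
$$T_S=\{y:(Ay)_k=0\text{ for }k\in Z\},$$
and let $Q_S=I-P_S$. The range of $Q_S$ consists of the vectors supported in $Z$. Hence
\begin{equation}\label{Q}
(Q_Sy)_k=0\quad(k\in S),\qquad (Q_Sy)_k=\sum_{j\in Z}(A_Z^{-1})_{kj}(Ay)_j\quad(k\in Z),
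\end{equation}
where $A_Z$ is the principal submatrix. Since $A$ is tridiagonal with $A_{k,k+1}<0$, the entry $(A_Z^{-1})_{kj}$ is positive when $j$ and $k$ lie in the same maximal interval of $Z$, and is zero otherwise. It follows that
\begin{equation}\label{pos}
(Q_SF)_k>0\quad(k\in Z),\qquad (AP_SF)_k\ge g_k\quad(k\in S).
\end{equation}

We write $\Sph=\partial B_1$, and $\|\cdot\|_r$ for the root mean square on $\partial B_r$. The following facts are from \cite{SY1} and \cite[Section 2]{SY3}, restated in these variables.

\begin{prop}\label{basic}
Solutions satisfy $\|v\|_{C^{1,1}(B_{1/2})}\le C(1+\|v\|_{L^\infty(B_1)})$. A $C^{1,1}$ function $v$ is a solution if and only if
$$w=Av\ge0,\qquad \mu:=F-\Delta v\ge0,\qquad w_k\mu_k=0\ \text{ for all }k.$$
Moreover:
\begin{enumerate}
\item[(a)] $\Delta v=P_{S(x)}F$ a.e., where $S(x)=\{k:w_k(x)>0\}$.
\item[(b)] If $x\in\overline{\{w_k>0\}}$ and $B_r(x)\subset\Omega$, then $\sup_{B_r(x)}w_k\ge g_kr^2/(2d)$.
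\item[(c)] For two solutions, $|v-v'|$ is subharmonic and $\Delta|v-v'|^2\ge2|\nabla(v-v')|^2$.
\item[(d)] Blow-ups at points where $v=0$, and blow-downs of entire solutions with quadratic growth, are cones.
\end{enumerate}
\end{prop}

Indeed, (a) holds because $\Delta w_k=0$ a.e.\ on $\{w_k=0\}$. By \eqref{pos}, $\Delta w_k\ge g_k$ in $\{w_k>0\}$, which gives (b). Part (c) follows from $\ip{v-v'}{\Delta(v-v')}=w\cdot\mu'+w'\cdot\mu\ge0$. Part (d) is the consequence of the Weiss-type monotonicity formula of \cite{SY1}.

If $Y$ is a harmonic quadratic form, Green's formula gives
\begin{equation}\label{green}
r\frac{d}{dr}\int_\Sph v_r\,Y=\int_{B_1}Y\Delta v_r .
\end{equation}
In particular,
\begin{equation}\label{iso}
\int_\Sph\mu_kY=0\qquad\text{for every cone and every }k.
\end{equation}

\section{One-dimensional solutions and the cubic energy}

Fix $\sigma$, and let $S_\pm=\{k:\sigma_k=\pm\}$. Write $T_\pm,P_\pm,Q_\pm$ for the objects attached to $S_\pm$. By \eqref{Q}, $P_\pm y$ is the only element of $T_\pm$ that agrees with $y$ on $S_\pm$. Thus $y\mapsto(P_+y,P_-y)$ is an isomorphism of $\R^n$ onto $T_+\times T_-$. Also $T_+\cap T_-=\{0\}$. Therefore
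$$J:=P_++P_-\ \text{ is positive definite},\qquad P_+-P_-\ \text{ is invertible}.$$
In a function of $t$ (or of $x_d$, or of $x\cdot e$), the symbol $P_\pm$ carries the sign of that variable. With this convention the connected cone is
$$p(t)=\tfrac12t^2P_\pm F.$$

Let $\Pi$ be the nearest point projection onto the convex cone $\{z:\sigma_k(Az)_k\ge0\text{ for all }k\}$. The polar cone is $\{z:\sigma_kz_k\le0\text{ for all }k\}$. Hence $z=\Pi y$ is characterised by
\begin{equation}\label{KKT}
\sigma_k(Az)_k\ge0,\qquad\sigma_k(z_k-y_k)\ge0,\qquad (Az)_k(z_k-y_k)=0,
\end{equation}
and
\begin{equation}\label{min}
|\Pi y|=\min\{|z|:\sigma_k(z_k-y_k)\ge0\text{ for all }k\}.
\end{equation}
The function $\frac12|\Pi y|^2$ is $C^{1,1}$ with gradient $\Pi y$. By \eqref{KKT}, $\R^n$ is covered by the finitely many polyhedral cones $\{y:\Pi y=P_Sy\}$. By \eqref{pos}, $\Pi=P_+$ near $F$ and $\Pi=P_-$ near $-F$.

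\begin{lem}\label{oneD}
For each $\psi\in\R^n$ there is a solution $h_\psi$ on $\R$ with $h_\psi'(t)=\Pi(\psi+tF)$. It has the form
$$h_\psi(t)=p(t)+tP_\pm\psi+\chi(t,\psi),$$
where $\chi(t,0)=0$, $\partial_t\chi=0$ for $|t|>C|\psi|$, and
$$|\chi(t,\psi)-\chi(t,\psi')|\le C(|\psi|+|\psi'|)|\psi-\psi'|.$$
\end{lem}

\begin{proof}
The function $(A\Pi(\psi+tF))_k$ has the sign $\sigma_k$ and vanishes for $\sigma_kt\le-C|\psi|$. It is nondecreasing, because its derivative is piecewise of the form $(AP_SF)_k$. Choose the constant of integration so that each $(Ah_\psi)_k$ vanishes for $\sigma_kt\le-C|\psi|$.

Then $Ah_\psi\ge0$, and $F-h_\psi''\ge0$ by \eqref{Q} and \eqref{pos}. Where $(Ah_\psi)_k>0$ we have $(Ah'_\psi)_k\neq0$, so \eqref{KKT} gives $(h''_\psi)_k=F_k$. Thus $h_\psi$ is a solution. The properties of $\chi$ follow by integrating $\partial_t\chi=(\Pi-P_\pm)(\psi+tF)$, since $(A\chi)_k=0$ for $\sigma_kt\le-C|\psi|$.
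\end{proof}

Set $\gamma(\psi)=\chi(+\infty,\psi)-\chi(-\infty,\psi)$. An integration by parts gives
\begin{equation}\label{gamma}
\gamma(\psi)=\int_\R(\Pi-P_\pm)(\psi+tF)\,dt=-\int_\R t\,(h_\psi''-p'')\,dt.
\end{equation}

\begin{defi}
Let $\Psi(y)=\frac12\big(|\Pi y|^2+|\Pi(-y)|^2-|P_+y|^2-|P_-y|^2\big)$. The \emph{cubic energy} is
$$E(\psi)=\int_\R\Psi(\psi+tF)\,dt.$$
\end{defi}

The integrand vanishes for $|t|>C|\psi|$. So $E$ is locally $C^{1,1}$, even, homogeneous of degree $3$, and invariant under translations along $F$. Since $\nabla\Psi(y)=\Pi y-\Pi(-y)-Jy$, we have
\begin{equation}\label{gradE}
\nabla E(\psi)=\gamma(\psi)-\gamma(-\psi),\qquad\ip{\nabla E(\psi)}F=0.
\end{equation}

To study $E$ we use the coordinates
$$\eta_k(y)=\frac{(Q_{-\sigma_k}y)_k}{m_k},\qquad\text{where } m_k=(Q_{-\sigma_k}F)_k>0.$$
Since $(P_+y-P_-y)_k=\sigma_km_k\eta_k(y)$, the map $\eta$ is a linear isomorphism. Also $\eta(F)=(1,\dots,1)$. Define
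\begin{align*}
V_+&=\{y:\eta_k=\eta_{k+1}\text{ whenever }\sigma_k=\sigma_{k+1}\},\\
V_-&=\{y:\eta_k=\eta_{k+1}\text{ whenever }\sigma_k\ne\sigma_{k+1}\}.
\end{align*}
Then $V_++V_-=\R^n$ and $V_+\cap V_-=\R F$. To remove the direction $F$, put
$$W=\{y:\ip{Jy}F=0\}=W_+\oplus W_-,\qquad W_\pm=V_\pm\cap W,$$
and let $\pi_+:W\to W_+$ be the projection along $W_-$. Note that $W_+=\{0\}$ exactly when $\sigma$ is constant, and $W_-=\{0\}$ exactly when $\sigma$ is alternating.

\begin{lem}\label{neg}
For all $\psi\in\R^n$,
$$E(\psi)\le-\frac16\sum_{k=1}^{n-1}\sigma_k\sigma_{k+1}\frac{m_km_{k+1}}{\omega_{k+1}}\,|\eta_{k+1}(\psi)-\eta_k(\psi)|^3.$$
In particular, $E<0$ on $W_-\setminus\{0\}$.
\end{lem}

\begin{proof}
Given $y$, write $\eta_k=\eta_k(y)$, and set
$$b_k=\sigma_km_k\eta_k,\qquad\tilde b_k=\sigma_km_k|\eta_k|,\qquad z^\pm=\tfrac12(Jy\pm\tilde b).$$
We have $P_\pm y=\frac12(Jy\pm b)$, and so $y_k=\frac12((Jy)_k+m_k\eta_k)$. Therefore
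$$\pm\sigma_k(z^\pm_k-y_k)=\tfrac12m_k(|\eta_k|\mp\sigma_k\eta_k)\ge0.$$
Thus $z^+$ is admissible in \eqref{min} for $y$, and $-z^-$ is admissible for $-y$. The parallelogram law and $A_{k,k+1}=-1/\omega_{k+1}$ give
$$\Psi(y)\le\frac14(|\tilde b|^2-|b|^2)=-\sum_{k=1}^{n-1}\sigma_k\sigma_{k+1}\frac{m_km_{k+1}}{\omega_{k+1}}\max\{-\eta_k\eta_{k+1},0\}.$$
Take $y=\psi+tF$, for which $\eta_k=\eta_k(\psi)+t$, and integrate in $t$.
\end{proof}

\begin{lem}\label{convex}
For every $\psi\in\R^n$ and $\delta\in V_+$, the function $\theta\mapsto E(\psi+\theta\delta)$ is convex. Moreover, $E>0$ on $W_+\setminus\{0\}$.
\end{lem}

\begin{proof}
Let $\lambda_k=\eta_k(\delta)$. These numbers are constant on each maximal interval of $S_+$ and of $S_-$. By \eqref{Q}, the vector $\delta'$ with $(A\delta')_k=\lambda_kg_k$ has $\eta(\delta')=\lambda$. Hence $\delta'=\delta$. Define $b\in\R^n$ by $(Ab)_k=\lambda_k^2g_k$. For any $S$ with complement $Z$, \eqref{Q} yields
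$$D_S:=\ip{Q_SF}b-\ip{Q_S\delta}\delta=\frac12\sum_{j,k\in Z}(A_Z^{-1})_{jk}\,g_jg_k(\lambda_j-\lambda_k)^2\ge0.$$
Equality holds exactly when $\lambda$ is constant on each maximal interval of $Z$. In particular $D_{S_+}=D_{S_-}=0$.

Put $y=\psi+\theta\delta+tF$. The $(\theta,t)$-plane is a finite union of closed polygonal cells with nonempty interior, on each of which $\Pi y=P_Sy$ and $\Pi(-y)=-P_{S'}y$ for some $S,S'$. On such a cell $\nabla\Psi(y)=(Q_++Q_--Q_S-Q_{S'})y$, so
$$\partial_\theta\ip{\nabla\Psi(y)}\delta-\partial_t\ip{\nabla\Psi(y)}b=D_S+D_{S'}.$$
The function $\nabla\Psi(y)$ is Lipschitz and vanishes for large $|t|$. Integrating, we obtain
\begin{equation}\label{second}
\ip{\nabla E(\psi+\theta_2\delta)-\nabla E(\psi+\theta_1\delta)}\delta=\int_{\theta_1}^{\theta_2}\!\!\int_\R(D_S+D_{S'})\,dt\,d\theta\ge0
\end{equation}
for $\theta_1<\theta_2$. This proves convexity.

Now take $\psi=0$, $\delta\in W_+\setminus\{0\}$ and $\theta_2=-\theta_1=1$. The left side of \eqref{second} is $6E(\delta)$. Suppose that it vanishes. The cells can be taken to be sectors, so $D_S=0$ on all of them. By \eqref{Q}, on each cell
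$$(y-\Pi y)_k=(t+\theta\lambda_k)(Q_SF)_k\qquad\text{for all }k.$$
On the half-plane $U_k=\{\sigma_k(t+\theta\lambda_k)<0\}$, the quotient $(y-\Pi y)_k/(t+\theta\lambda_k)$ is therefore continuous with finitely many values. It must equal its value $m_k>0$ at $(\theta,t)=(0,-\sigma_k)$. So $k\in Z$ on every cell that meets $U_k$.

Since $\delta\notin\R F$, there is $k$ with $\lambda_k\ne\lambda_{k+1}$. Then $U_k\cap U_{k+1}$ is nonempty. A cell meeting it has $k,k+1\in Z$, and hence $D_S>0$. This is a contradiction.
\end{proof}

The two lemmas combine into the key inequality.

\begin{prop}\label{key}
There is a universal $c>0$ such that
$$\ip{\nabla E(\psi)}{\pi_+\psi-\tfrac13\psi}\ge c|\psi|^3\qquad\text{for all }\psi\in W.$$
\end{prop}

\begin{proof}
Write $\psi=\psi_++\psi_-$ with $\psi_\pm\in W_\pm$. By Euler's identity and Lemma \ref{convex}, the left side equals
$$\ip{\nabla E(\psi)}{\psi_+}-E(\psi)\ge-E(\psi_-).$$
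If $\psi_-\ne0$, this is positive by Lemma \ref{neg}. If $\psi_-=0\neq\psi_+$, the left side equals $2E(\psi_+)>0$. The estimate follows by continuity and homogeneity.
\end{proof}

\section{Solutions close to a connected cone}

We write $x=(x',x_d)$, and regard $p$ and $h_\psi$ as functions of $x_d$. A function is called \emph{odd} if it is odd in $x_d$. The aim of this section is to show that the layer containing the free boundaries is described by the solutions $h_\psi$.

\begin{lem}\label{liouville}
If $v$ is a solution in $\R^d$ with $|v-p|\le M(1+|x_d|)$, then $v=h_\psi$ for some $\psi$.
\end{lem}

\begin{proof}
If $\sigma_kx_d$ is large, then $w_k(x)>0$ by \eqref{pos}. If $t=-\sigma_kx_d$ is large, then $w_k\le CM(1+t)$ in $B_t(x)$, so $w_k(x)=0$ by Proposition \ref{basic}(b). Thus, in two half-spaces $\{\pm x_d>t_0\}$, the function $v-p$ is harmonic with values in $T_\pm$. It is bounded on their boundaries and grows at most linearly. Subtracting a Poisson integral and reflecting, we find $v-p=x_db_\pm+O(1)$ with $b_\pm\in T_\pm$. Choose $\psi$ with $P_\pm\psi=b_\pm$. Then $v-h_\psi$ is bounded.

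By the maximum principle in half-spaces, the bounded subharmonic function $|v-h_\psi|$ approaches its supremum $m$ along a sequence in $\{x_d=0\}$. Translating in $x'$ and passing to the limit, we get a solution $\bar v$ for which $|\bar v-h_\psi|$ attains the maximum $m$. By Proposition \ref{basic}(c), $\bar v-h_\psi$ is a constant vector. This vector lies in $T_+\cap T_-=\{0\}$, so $m=0$.
\end{proof}

\begin{lem}\label{slab}
Let $v$ be a solution with $|v-p|\le\eps$ in $B_1$, and let $\rho<1$. The following hold in $B_\rho$, with $C$ depending also on $\rho$:
\begin{enumerate}
\item[(a)] $|v-p|\le C\eps(\eps+|x_d|)$;
\item[(b)] $S(x)=S_\pm$ if $\pm x_d\ge C\eps$;
\item[(c)] $|v-p-P_\pm H|\le C\eps^2$ for some odd harmonic $H:B_\rho\to\R^n$.
\end{enumerate}
\end{lem}

\begin{proof}
\textit{Claim: $K:=\eps^{-2}\sup_{|x'|<1}(1-|x'|)^2|v(x',0)|$ is universally bounded.}

Suppose that $K\to\infty$ along a sequence of solutions. Let the supremum be attained at $x_0=(x_0',0)$, and set $R=1-|x_0|$ and $\ell^2=|v(x_0)|\le\eps$. Then $R\ell=\sqrt K\eps$, so $R/\ell\ge\sqrt K$. On $B_{R/2}(x_0)\cap\{x_d=0\}$ we have $|v|\le4\ell^2$. Since $|v-p|$ is subharmonic, a barrier in half-balls gives
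$$|v-p|\le4\ell^2+C\eps|x_d|/R\qquad\text{in }B_{R/4}(x_0).$$
The solutions $\tilde v(x)=\ell^{-2}v(x_0+\ell x)$ thus satisfy $|\tilde v-p|\le4+CK^{-1/2}|x_d|$ in balls exhausting $\R^d$. By Lemma \ref{liouville} they converge to $h_0=p$. This contradicts $|\tilde v(0)|=1$, and proves the Claim.

The same barrier now gives (a), in any ball smaller than $B_1$. Part (b) follows from (a) as at the start of the proof of Lemma \ref{liouville}, using balls of radius comparable to $|x_d|$.

For (c), let $\zeta$ solve $\Delta\zeta=\Delta(v-p)$ in the upper half of $B_\rho$, with boundary values $v(x',0)$. These are $O(\eps^2)$. By (b), the right side is bounded and supported in $\{x_d\le C\eps\}$. A barrier depending only on $x_d$ gives $|\zeta|\le C\eps^2$. Also $Q_+(v-p)=O(\eps^2)$ in the upper half-ball, by (a) and (b). Hence $H^+=P_+(v-p-\zeta)$ is harmonic, vanishes on $\{x_d=0\}$, and is within $C\eps^2$ of $v-p$. Define $H^-$ in the lower half-ball in the same way. Extend both by odd reflection, and choose $H$ with $P_+H=H^+$ and $P_-H=H^-$.
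\end{proof}

\begin{prop}\label{lin}
Let $v^i$ be solutions in $B_R$, $R\le\infty$, and let $\eps_i\to0$. Suppose that $(v^i-p)/\eps_i$ is locally uniformly bounded. Along a subsequence, it converges locally uniformly to $P_\pm H$, with $H$ odd and harmonic. Put $\psi(x')=\partial_dH(x',0)$.
\begin{enumerate}
\item[(a)] If $y_i'\to y'$ and $|y'|<R$, then $\eps_i^{-2}v^i((y_i',0)+\eps_ix)\to h_{\psi(y')}$ locally uniformly.
\item[(b)] If $R>1$ and $\xi\in\R^{d-1}$, then
$$\eps_i^{-2}\int_{B_1}x_d(x'\cdot\xi)\,\Delta v^i\to-\int_{|x'|<1}\gamma(\psi(x'))\,(x'\cdot\xi)\,dx'.$$
\end{enumerate}
\end{prop}

\begin{proof}
By Lemma \ref{slab}(c), $v^i=p+\eps_iP_\pm H^i+O(\eps_i^2)$ on each smaller ball. The $H^i$ are bounded odd harmonic functions, so a subsequence converges smoothly. This gives the first statement. It also shows that any limit of the rescalings in (a) differs from $p+x_dP_\pm\psi(y')$ by a bounded function. Lemma \ref{liouville} then gives (a).

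In (b) we may replace $\Delta v^i$ by $\Delta(v^i-p)$, because of \eqref{green}. Near $\overline{B_1}$ this function is bounded and supported in $\{|x_d|\le C\eps_i\}$. Hence the functions
$$M_i(x')=\eps_i^{-2}\int_{|x_d|\le C\eps_i}x_d\,\Delta(v^i-p)\,dx_d$$
are uniformly bounded. The Laplacians of the rescalings in (a) converge weakly. By \eqref{gamma}, the average of $M_i$ over the ball of radius $\eps_i$ about $y'$ tends to $-\gamma(\psi(y'))$ for each $y'$. Thus $M_i\to-\gamma(\psi)$ weakly-$*$ in $L^\infty$, and (b) follows.
\end{proof}

\section{Rigidity of standard cones}

Let $p_e(x)=p(x\cdot e)$ and $\cP=\{p_e:e\in\Sph\}$. This is a compact $C^1$ submanifold of $L^2(\Sph;\R^n)$. Set
$$\eps(v)=\min_e\|v-p_e\|_1.$$
When $\eps(v)$ is small we attach three parameters to $v$. For $\xi,\xi'\in\R^d$ let
$$q(\xi,\xi')=\int_\Sph v\,\Big((x\cdot\xi)(x\cdot\xi')-\frac{\xi\cdot\xi'}d\Big)\in\R^n,\qquad c_d=\int_\Sph x_1^2x_2^2.$$
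For $v=p_e$, the scalar form $\ip qF$ is a positive multiple of $e\otimes e-I/d$, so its top eigenvalue is simple.

\begin{defi}
The \emph{direction} $e=e(v)$ is the unit top eigenvector of $\ip qF$ for which $v$ is close to $p_e$. The \emph{tilt} is the linear map $L=L(v):\R^d\to\R^n$,
$$L\xi=\frac2{c_d}J^{-1}q\big(e,\xi-(\xi\cdot e)e\big).$$
Write $\phi_{a,L}(x)=(x\cdot e)P_\pm(a+Lx)$. The \emph{shift} $a=a(v)\in\R^n$ is the minimiser of $\|v-p_e-\phi_{a,0}\|_1$.
\end{defi}

We have $Le=0$, and $L$ takes values in $W$ because $e$ is an eigenvector. The parameters are Lipschitz functions of $v\in L^2(\Sph)$, and
$$\|v-p_e\|_1+|a|+|L|\le C\eps(v).$$

Here is their behaviour to first order. Suppose that $v^i=p+\eps_i(P_\pm H+o(1))$ on $\Sph$. Expand the odd harmonic function $H$ as $x_d(\bar a+\bar Lx)$ plus terms of degree at least $3$, where $\bar Le_d=0$. Terms of different degrees are orthogonal on each half-sphere, and the odd part of $P_\pm H$ is $\frac12JH$. Thus
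$$q(e_d,\xi)=\tfrac12c_d\,\eps_iJ\bar L\xi+o(\eps_i)\qquad\text{for }\xi\perp e_d.$$
If $e(v^i)=e_d$ for all $i$, then $\bar L$ takes values in $W$. Whenever $\bar L$ takes values in $W$,
\begin{equation}\label{first}
e(v^i)=e_d+o(\eps_i),\qquad a(v^i)=\eps_i\bar a+o(\eps_i),\qquad L(v^i)=\eps_i\bar L+o(\eps_i).
\end{equation}

On linear maps $\R^d\to\R^n$ we use the inner product $(L,L')=\sum_{l=1}^d\ip{JLe_l}{L'e_l}$, and we define
$$\cE(L)=c_d'\int_{B_1}E(Lx)\,dx.$$
The constant $c'_d>0$ is chosen so that $c'_d\int_{B_1}G=c_d^{-1}\int_{|x'|<1}G$ for $3$-homogeneous functions $G(x')$. If $Le_d=0$, then $\nabla\cE(L)e_d=0$ and
\begin{equation}\label{gradcE}
\nabla\cE(L)\xi=\frac1{c_d}J^{-1}\int_{|x'|<1}\nabla E(Lx')(x'\cdot\xi)\,dx'\qquad\text{for }\xi\perp e_d.
\end{equation}
If $L$ takes values in $W$, Proposition \ref{key} gives $(\nabla\cE(L),\pi_+L-\frac13L)\ge c|L|^3$. Therefore
\begin{equation}\label{nondeg}
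c|L|^2\le|\nabla\cE(L)|\le C|L|^2.
\end{equation}

A dot will denote the derivative of a parameter of $v_r$ with respect to $s=-\log r$. The tilt approximately follows the gradient flow of $\cE$.

\begin{prop}\label{ode}
There is a universal $C$ with the following property. For each $\kappa\in(0,1)$ there is $\eps_\kappa>0$ such that, if a solution $v$ satisfies
$$|L|\le\eps_\kappa,\qquad|v-p_e-\phi_{0,L}|\le\kappa|L|\ \text{ in }B_{3/2},$$
then at $r=1$
$$|\dot e|+|\dot L-\nabla\cE(L)|\le C\kappa|L|^2.$$
\end{prop}

\begin{proof}
The case $L=0$ is trivial. Consider a sequence $v^i$ satisfying the second hypothesis, with $e(v^i)=e_d$, $\eps_i=|L(v^i)|\to0$ and $L(v^i)/\eps_i\to\bar L$. It suffices to prove the estimate for large $i$ along a subsequence.

Proposition \ref{lin} applies. Interior estimates for $H$ give $|\psi(x')-\bar Lx'|\le C\kappa$ for $|x'|\le1$. Let $\xi\perp e_d$ be a unit vector. By \eqref{green} and Proposition \ref{lin}(b),
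$$\eps_i^{-2}\dot q(e_d,\xi)\to\int_{|x'|<1}\gamma(\psi)(x'\cdot\xi)=\frac12\int_{|x'|<1}\nabla E(\bar Lx')(x'\cdot\xi)+O(\kappa).$$
The last equality uses \eqref{gradE} and the symmetry $x'\mapsto-x'$.

The derivative of a simple eigenvector satisfies $|\dot e|\le C\max_\xi|\ip{\dot q(e,\xi)}F|$. Since $\ip{\nabla E}F=0$, we get $|\dot e|\le C\kappa\eps_i^2$. Differentiating the definition of $L$ gives
$$\dot L\xi=\frac2{c_d}J^{-1}\dot q(e,\xi)+O(|\dot e|),\qquad\dot Le=O(|\dot e|).$$
A comparison with \eqref{gradcE} finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
\textit{Step 1: one block.} Suppose that $v^i$ are cones with $0<\eps_i=\eps(v^i)\to0$. Rotate so that $e(v^i)=e_d$. By homogeneity and Proposition \ref{basic}(c), $(v^i-p)/\eps_i$ is locally uniformly bounded. The limit in Proposition \ref{lin} is homogeneous of degree $2$ and has norm at least $1$. So it equals $\phi_{0,\bar L}$ with $\bar L\ne0$.

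By \eqref{first}, Proposition \ref{ode} applies to $v^i$ with any given $\kappa$, once $i$ is large. For a cone $\dot L=0$. This contradicts \eqref{nondeg} when $\kappa$ is small.

\textit{Step 2: several blocks.} Let $\bar v$ be a standard cone, with gaps $\bar w$ and multipliers $\bar\mu$. Suppose that the membranes $k$ and $k+1$ lie in different blocks. Then $\bar\mu_k=0$, and each $\bar\mu_j$ is a nonnegative multiple of the indicator of a half-space. With $\bar\mu_0=\bar\mu_N=0$, we have
$$\Delta\bar w_k=g_k+\bar\mu_{k-1}/\omega_k+\bar\mu_{k+1}/\omega_{k+1}.$$
Hence there are $b,b'\ge0$, unit vectors $e,e'$ and a harmonic quadratic form $Y$ such that
$$\bar w_k=\frac{g_k}{2d}|x|^2+b(x\cdot e)_+^2+b'(x\cdot e')_+^2+Y.$$
Let $v$ be a cone with $|w_k-\bar w_k|\le g_k/(4d)$ on $\Sph$. By \eqref{iso},
$$0=\int_\Sph\mu_kw_k\ge\int_\Sph\mu_k\Big(\frac{g_k}{4d}+Y\Big)=\frac{g_k}{4d}\int_\Sph\mu_k.$$
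Thus $\mu_k=0$. This holds at every division between blocks, so each block of membranes of $v$ solves its own problem. Its weighted average is homogeneous with Laplacian $f_I$, and is therefore a quadratic form. After subtracting this average, Step 1 applies to the block.
\end{proof}

\section{Rates of convergence at a point and at infinity}

For a fixed solution write $\eps(r)=\eps(v_r)$. By Proposition \ref{basic}(c), $r^2\eps(r)$ is nondecreasing.

Suppose that one blow-up, or one blow-down, lies in $\cP$. In the second case the $C^{1,1}$ estimate shows that $D^2v$ is bounded in $\R^d$. In both cases the set of all limits is connected and consists of cones. By Theorem \ref{T1} it is contained in $\cP$. Hence $\eps(r)\to0$ as $r\to0$, or as $r\to\infty$, respectively.

\begin{lem}\label{three}
Let $\alpha=\pm3/4$, and let $\eps(r)$ be universally small. If $\eps(r/2)\ge2^{-\alpha}\eps(r)$, then $\eps(r/4)\ge2^{-\alpha}\eps(r/2)$.
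\end{lem}

\begin{proof}
Otherwise there are counterexamples $v^i$ with $r=1$ and $0<\eps_i=\eps(v^i)=\|v^i-p\|_1\to0$. Let $\phi=P_\pm H$ be the limit from Proposition \ref{lin}. Then $\|\phi\|_\rho\le1$ for $\rho<1$.

The ratio $\eps(v^i_\rho)/\eps_i$ tends to the distance from $\rho^{-2}\phi(\rho\,\cdot)$ to the tangent space of $\cP$ at $p$. That space consists of the degree $2$ terms $x_d(x'\cdot\xi)P_\pm F$. Expanding $H$ in homogeneous polynomials, we get
\begin{equation}\label{modes}
\lim_i\frac{\eps(v^i_\rho)^2}{\eps_i^2}=\sum_{l\ge1}b_l^2\rho^{2(l-2)},
\end{equation}
where $b_l$ is the norm of the term of degree $l$ when $l\neq2$. Here $\sum b_l^2\le1$.

Let $\Theta(\rho)=\sum b_l^2\rho^{2(l-2-\alpha)}$. Then $\Theta(1/2)\ge1\ge\Theta(1)$ and $\Theta(1/2)\ge\Theta(1/4)$. But $\Theta$ is strictly convex in $\log\rho$, a contradiction.
\end{proof}

\begin{prop}\label{dich}
Suppose that $\eps(r)\to0$ as $r\to0$, or as $r\to\infty$. In that limit, one of the following holds.
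\begin{enumerate}
\item[(a)] For a fixed $e$, $\|v_r-p_e\|_{L^\infty(B_1)}\le C\min\{r,1/r\}^{3/4}$.
\item[(b)] $|L|$ is comparable to $\eps(r)>0$, and
$$\dot e=o(|L|^2),\qquad\dot L=\nabla\cE(L)+o(|L|^2).$$
In particular $\frac d{ds}\cE(L)\ge c|L|^4$.
\end{enumerate}
\end{prop}

\begin{proof}
If $\eps(r)=0$, then $v=p_e$ in $B_r$. So we may assume that $\eps(r)>0$ near the limit. By Lemma \ref{three}, for each $\alpha=\pm3/4$ the inequality $\eps(r/2)\ge2^{-\alpha}\eps(r)$ either holds for all dyadic $r$ near the limit, or fails for all of them. Geometric growth towards the limit is impossible. This leaves two cases.

In the first case, $\eps(r)\le C\min\{r,1/r\}^{3/4}$. Proposition \ref{basic}(c) gives
\begin{equation}\label{drift}
|e(v_{r'})-e(v_r)|\le C\eps(r)\qquad\text{for }r/2\le r'\le r.
\end{equation}
Summing over dyadic scales, we obtain (a).

In the second case, $2^{-3/4}\le\eps(r/2)/\eps(r)\le2^{3/4}$ for dyadic $r$. Hence
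$$\eps(\rho r)\le C\max\{\rho,1/\rho\}^{3/4}\eps(r)$$
whenever $r$ and $\rho r$ are near the limit. Take any sequence $r_i$ tending to the limit, and rotate $v_{r_i}$ so that its direction is $e_d$. By \eqref{drift}, Proposition \ref{lin} applies with $R=\infty$ and $\eps_i=\eps(r_i)$. Formula \eqref{modes} now holds for all $\rho>0$, and the growth bound forces $b_l=0$ for $l\ne2$. So the limit is $\phi_{0,\bar L}$, with norm between $1$ and $C$. Now \eqref{first}, Proposition \ref{ode} and \eqref{nondeg} give (b).
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}, except for the examples]
Suppose that (a) holds as $r\to0$, with $e=e_d$. By Lemma \ref{slab}(c) there are odd harmonic functions $H_r$ with
$$|v-p-P_\pm H_r|\le Cr^{7/2},\qquad|H_r|\le Cr^{11/4}\qquad\text{in }B_r.$$
Then $|H_r-H_{r/2}|\le Cr^{7/2}$ in $B_{r/2}$. Summing over the larger scales bounds $D^3H_r$ in $B_{r/2}$. For $l\le2$ we have $D^lH_r(0)\to0$, and summing over the smaller scales gives $|D^lH_r(0)|\le Cr^{7/2-l}$. Hence $|H_r|\le Cr^3$ in $B_{r/2}$, which is (i).

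Suppose that (b) holds. Since $|\frac d{ds}|L|^3|\le C|L|^4$, the function $\cE(L)+c'|L|^3$ is increasing in $s$ for a small $c'>0$. It tends to $0$ as $s\to\infty$, so
\begin{equation}\label{Eneg}
\cE(L)\le-c'|L|^3.
\end{equation}
By Euler's identity, $\frac d{ds}|L|^2=6\cE(L)+o(|L|^3)$. Thus $c\le\frac d{ds}|L|^{-1}\le C$, and $|L|$ is comparable to $1/s$. Then $\dot e=o(s^{-2})$, so the direction converges with error $o(1/s)$. This is (ii).

If $\sigma$ is alternating, then $W=W_+$ and $\cE(L)>0$ by Lemma \ref{convex}. This contradicts \eqref{Eneg}, so only (i) can occur.
\end{proof}

\begin{proof}[Proof of Corollary \ref{Cor}]
Let $\Sigma_m$ be the set of points where (i) holds, for a given $\sigma$, with $C=m$ and all $r\le1/m$. For nearby $x,y\in\Sigma_m$, compare the two expansions in $B_{2|x-y|}(x)$. This gives
$$|e_x-e_y|\le C|x-y|,\qquad|(y-x)\cdot e_x|\le C|x-y|^2.$$
By Whitney's extension theorem, $\Sigma_m$ lies locally in a $C^{1,1}$ hypersurface.

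Next let $0$ be a point of type (ii), and let $r_i\to0$. Pass to a subsequence as in Proposition \ref{dich}, with limit $\phi_{0,\bar L}\ne0$. Suppose that $y_i\to y$, where $y_i$ lies on all the free boundaries of the rotated $v_{r_i}$. By Lemma \ref{slab}(b), $y_d=0$, and we may assume that $y_{i,d}/\eps_i\to t_0$.

By Propositions \ref{lin}(a) and \ref{basic}(b), all the free boundaries of $h_{\bar Ly}$ are at $t_0$. So $h_{\bar Ly}=p(\cdot-t_0)$, that is, $\bar Ly=-t_0F$. Since $\bar Ly\in W$, this means $\bar Ly=0$. Thus the accumulation points of $r_i^{-1}\Sigma$ lie in a subspace of dimension at most $d-2$.

If the points of type (ii) had positive $\mathcal H^\nu$ measure for some $\nu>d-2$, one of them would have positive upper $\mathcal H^\nu_\infty$ density. Along a suitable sequence of scales the accumulation set would then have positive $\mathcal H^\nu$ measure, as in \cite[Section 3]{FS}. This is a contradiction.
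\end{proof}

\begin{proof}[Proof of Theorem \ref{T3} for constant $\sigma$]
Apply Proposition \ref{dich} as $r\to\infty$. In case (b), $\cE(L)$ increases in $s$ and tends to $0$ as $s\to-\infty$, so it is positive. This contradicts Lemma \ref{neg}, since $W=W_-$.

So (a) holds, with $e=e_d$. By Lemma \ref{slab}(c), for large $r$,
$$|v-p-P_\pm H_r|\le Cr^{1/2},\qquad|H_r|\le Cr^{5/4}\qquad\text{in }B_r.$$
Thus $D^2H_r\to0$ locally uniformly, and $|H_{2r}-H_r|\le Cr^{1/2}$ in $B_r$. Summing over scales, we find that $|D^2H_r|\le Cr^{-3/2}$ in $B_{r/2}$ and that $\nabla H_r(0)$ is bounded. Hence $|v-p|\le Cr$ in $B_r$. Lemma \ref{slab}(a), applied to $v_r$, gives $|v-p|\le C(1+|x_d|)$ in $\R^d$. By Lemma \ref{liouville}, $v=h_\psi$.
\end{proof}

\section{Construction of slowly converging solutions}

It remains to produce the examples. We take $d=2$, since further variables can be added trivially.

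\begin{lem}\label{data}
Let $e=e_2$, $a\in\R^n$ and $Le_2=0$. Let $v^{a,L}$ be the solution in $B_2$ with boundary values $\bar v(x)=h_{a+Lx}(x_2)$. Then $v^{a,L}-p-\phi_{a,L}$ is $O(|a|^2+|L|^2)$ in $L^2(B_2)$ and in $L^\infty(\partial B_2)$.
\end{lem}

\begin{proof}
Let $\theta=|a|+|L|$. By Lemma \ref{oneD}, $\bar v=p+\phi_{a,L}+O(\theta^2)$ and $\partial_1\bar v=x_2P_\pm Le_1+O(\theta^2)$. Put $v=v^{a,L}$ and $z=v-\bar v\in H^1_0(B_2)$. The variational inequalities for $v$, and for $\bar v$ on each vertical segment, give
$$\int\ip{\nabla v}{\nabla z}+\ip Fz\le0\le\int\ip{\partial_2\bar v}{\partial_2z}+\ip Fz.$$
Hence $\int|\nabla z|^2\le-\int\ip{\partial_1\bar v}{\partial_1z}$. The term $x_2P_\pm Le_1$ does not depend on $x_1$, so it contributes nothing. Thus $\|\nabla z\|_{L^2}\le C\theta^2$.
\end{proof}

For a solution $v$ in $B_2$ with parameters $e,a,L$, define the remainder
$$\varrho=\|v-p_e-\phi_{a,L}\|_2.$$
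We call $v$ \emph{tame} if $L\ne0$, $|a|\le\kappa|L|$ and $\varrho\le\kappa|L|$, where $\kappa$ is fixed in the next lemma. A tame solution has $\eps(v)\le C|L|$.

\begin{lem}\label{step}
There are universal $\kappa,\eps_1>0$ such that, if $v$ is tame and $|L|\le\eps_1$, then the parameters $e',a',L',\varrho'$ of $v_{1/2}$ satisfy
\begin{gather*}
\varrho'\le\kappa|L'|,\qquad|a'-2a|\le\frac\kappa{100}|L|,\\
|e'-e|+|L'-L|\le C|L|^2,\qquad\cE(L')-\cE(L)\ge c|L|^4.
\end{gather*}
\end{lem}

\begin{proof}
Fix $\kappa$. Consider tame solutions $v^i$ with direction $e_2$, with $\eps_i=|L^i|\to0$, and with $(a^i,L^i)/\eps_i\to(\bar a,\bar L)$. By Proposition \ref{basic}(c) and Lemma \ref{data},
$$\|v^i-v^{a^i,L^i}\|_r\le\kappa\eps_i+C\eps_i^2\qquad\text{for }r\le2.$$
So the limit in Proposition \ref{lin} is $\phi_{\bar a,\bar L}+\tilde\phi$, with $\|\tilde\phi\|_r\le\kappa$ for $r<2$. By \eqref{first}, $\tilde\phi$ has only terms of degree at least $3$. Hence $\|\tilde\phi\|_1\le\kappa/8$.

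Again by \eqref{first}, the parameters of $v^i_r$ are $e_2$, $\eps_i\bar a/r$ and $\eps_i\bar L$, up to $o(\eps_i)$, uniformly for $r\in[1/2,1]$. This gives the estimate for $a'$, and also
$$\varrho'=\eps_i(4\|\tilde\phi\|_1+o(1))\le\eps_i(\kappa/2+o(1)).$$
Finally, Proposition \ref{ode} applies to each such $v^i_r$, with $C\kappa$ in place of $\kappa$. If $\kappa$ is universally small, the last two estimates follow by integrating in $s$ and using \eqref{nondeg}.
\end{proof}

\begin{proof}[Proof of the existence statements in Theorems \ref{T2} and \ref{T3}]
\textit{Step 1: the exit map.} Let $(b,\psi)$ range over a compact set $D\subset\R^n\times(W\setminus\{0\})$, to be chosen below. For small $\theta>0$, let $v$ be the solution of Lemma \ref{data} with $a=\theta b$ and $Lx=\theta x_1\psi$. It depends continuously on $(b,\psi)$, by Proposition \ref{basic}(c).

Denote the parameters of $v_{2^{-j}}$ by $e^j,a_j,L_j,\varrho_j$. Write $L_jx=(x\cdot\tau_j)\psi_j$, where $\tau_j$ is the clockwise rotation of $e^j$ by a right angle. Then $\psi_j\in W$, and $\cE(L_j)$ is a fixed positive multiple of $E(\psi_j)$. By Lemma \ref{data}, Proposition \ref{lin} and \eqref{first}, uniformly on $D$,
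\begin{equation}\label{start}
(a_0,\psi_0)=\theta(b,\psi)+o(\theta),\qquad\varrho_0=o(\theta).
\end{equation}

Fix a small $\beta\ge0$, and put
$$G_j=\max\Big\{|a_j|-\frac\kappa4|L_j|,\ \cE(L_j)-\beta^3\Big\}.$$
As long as $G_0,\dots,G_j\le0$, the solution $v_{2^{-j}}$ is tame and $|L_j|\le C(|L_0|+\beta)\le\eps_1$. This follows by induction from Lemma \ref{step}, which gives
\begin{equation}\label{sum}
|L_{i+1}|^3-|L_i|^3\le C|L_i|^4\le C'\big(\cE(L_{i+1})-\cE(L_i)\big).
\end{equation}
In the same range of indices, Lemma \ref{step} shows that $G_j=0$ implies $G_{j+1}>0$.

We say that $(b,\psi)$ \emph{exits at $j$} if $j$ is the first index with $G_j\ge0$. Define $\Xi=(a_0,\psi_0)$ if $j=0$. Otherwise define
$$\Xi=(1-t)(a_{j-1},\psi_{j-1})+t(a_j,\psi_j),\qquad t=\frac{G_{j-1}}{G_{j-1}-G_j}.$$
The implication just noted makes $\Xi=(\Xi^a,\Xi^\psi)$ continuous on the set of points that exit. It has two further properties.
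\begin{enumerate}
\item[(A)] If $|a_j|\ge\frac\kappa4|L_j|$ at the exit, then $\Xi^a\ne0$. For $j\geq1$ this is because $|a_{j-1}-\frac12a_j|\le\frac\kappa{200}|L_{j-1}|$.
\item[(B)] If $\cE(L_j)\ge0$ at the exit, then $\pi_+\Xi^\psi\ne0$. Indeed, $|\pi_+\psi_j|\ge c|\psi_j|$ by Lemma \ref{neg}, while $|\psi_j-\psi_{j-1}|\le C|\psi_j|^2$ for $j\geq 1$.
\end{enumerate}

\textit{Step 2: the logarithmic rate.} Suppose that $\sigma$ is not alternating. Fix $\psi_-\in W_-\setminus\{0\}$, let $\beta=0$, and take
$$D=\{(b,\psi_-+\delta):|b|\le K_1,\ \delta\in W_+,\ |\delta|\le K_2\}.$$
By Lemma \ref{convex} we can choose $K_2$ so that $E(\psi_-+\delta)>0$ whenever $|\delta|=K_2$. Then choose $K_1$ large and $\theta$ small. By \eqref{start}, every point of the relative boundary of $D$ exits at $0$, and there $\theta^{-1}(\Xi^a,\pi_+\Xi^\psi)$ is close to $(b,\delta)$.

If every point of $D$ exited, this map would have a zero by Brouwer's theorem, contrary to (A) and (B). So some point never exits. For the corresponding solution, \eqref{sum} gives $\sum|L_j|^4<\infty$. Hence $\eps(2^{-j})\to0$, and there is a blow-up in $\cP$. On the other hand, $|L_{j+1}|\ge|L_j|-C|L_j|^2$ gives $\eps(2^{-j})\ge c/j$. So (i) fails, and (ii) holds.

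\textit{Step 3: entire solutions.} Suppose that $\sigma$ is not constant. Fix $\psi\in W_+\setminus\{0\}$ and a small $\beta>0$. Take $D=\{|b|\le K_1\}\times\{\psi\}$ with $K_1$ large. For small $\theta$ we have $\cE(L_0)>0$, and $\cE(L_j)$ increases by at least $c\,\cE(L_0)^{4/3}$ at each step. So every point exits.

By Brouwer's theorem, $\Xi^a$ vanishes at some point of $D$. By (A), its exit index $j$ satisfies $\cE(L_j)\ge\beta^3$. Since $|L|$ at most doubles at each step, $j\to\infty$ as $\theta\to0$, and $|L_{j-1}|\ge c\beta$.

The rescalings $v_{2^{-i}}$ with $i<j$ are all tame. Therefore $v_{2^{1-j}}$ converges, along a sequence $\theta\to0$, to an entire solution $v^*$. In the limit,
$$L(v^*)\ne0,\qquad\eps(v^*_{2^l})\le C|L(v^*_{2^l})|,\qquad\sum_{l\ge0}|L(v^*_{2^l})|^4<\infty,$$
where the last bound comes from \eqref{sum}. So $v^*$ has a blow-down in $\cP$, which is $p$ after a rotation.

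If $v^*$ were a function of $x\cdot e'$ alone, every component of its form $q$ would be a multiple of $e'\otimes e'-I/2$. Then $L(v^*)=0$, which is false.
\end{proof}

\end{document}
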